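\documentclass[11pt]{amsproc}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Flk}{F_\gamma^{\mathrm{lk}}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}

\begin{document}

\title{A cocycle proof of the linking formula for individual modular knots}
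\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsusaka recently attached a modular integral of weight $2$ to every modular knot, expressed its Fourier coefficients as cycle integrals, and showed that its homogenized cycle integrals compute linking numbers in $S^3$. We give short proofs of these results. The two sides of the linking formula are values of two cocycles on the real line, which coincide because they have the same jumps. The argument starts from the definition of the linking number and needs neither the Lorenz template nor Simon's crossing formula. The Fourier coefficients come from a single integral along an arc of the unit circle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

At the International Congress of 2006 in Madrid, Ghys~\cite{Ghys} explained that the Rademacher symbol, which originates in the transformation law of the logarithm of Dedekind's eta function, is the linking number of a closed orbit of the modular flow with a trefoil. He went on to ask how two closed orbits link each other. Duke--Imamo\={g}lu--T\'{o}th~\cite{DIT2017} gave an answer in terms of modular integrals when each orbit is paired with its time reversal. For individual orbits, Simon~\cite{Simon} found a combinatorial formula (see also Rickards~\cite{Rickards}), and Matsusaka~\cite{Matsusaka} has now found a modular one. The purpose of this note is to give a simpler proof of Matsusaka's two theorems.

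Write $z=x+iy$ for a point of the upper half-plane $\bbH$, and put $q\coloneqq e^{2\pi iz}$ and $\Gamma\coloneqq\SL_2(\Z)$. The axis $S_h$ of a hyperbolic $h\in\Gamma$ runs from its repelling fixed point $w_h^-$ to its attracting fixed point $w_h^+$. Throughout, $\gamma\in\Gamma$ is primitive and hyperbolic with $\tr(\gamma)>2$, and $\int_{\overline S_\gamma}$ denotes integration along $S_\gamma$ from any of its points $z$ to $\gamma z$. We set $\dd s\coloneqq|\dd z|/y$ and $\ell_\gamma\coloneqq\int_{\overline S_\gamma}\dd s$. With $\sim$ denoting conjugacy in $\Gamma$, define a finite set and a rational function by
\begin{align}\label{eq:rho}
	X_\gamma\coloneqq\{w_h^+ : h\sim\gamma,\ w_h^-<0<w_h^+\},
	\qquad
	\rho_\gamma(z)\coloneqq2\sum_{w\in X_\gamma}\left(\frac1{z-w}-\frac1{z+1/w}\right).
\end{align}
For $m\ge0$, let $j_m=q^{-m}+O(q)$ be the $\Gamma$-invariant holomorphic function on $\bbH$ with this expansion. We also need the Eisenstein series
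\[
	E_2(z)\coloneqq1-24\sum_{m\ge1}\sigma_1(m)q^m,\qquad E_2^*(z)\coloneqq E_2(z)-\frac3{\pi y},
\]
where $\sigma_1(m)$ is the sum of the divisors of $m$. About the Rademacher symbol $\Psi(\gamma)\in\Z$ we use only the classical formula (see~\cite[Theorem~B~(2)]{MU})
\begin{align}\label{eq:Psi}
	\Psi(\gamma)=\int_{\overline S_\gamma}E_2^*(z)\,\dd z.
\end{align}
The first theorem settles, in weight $2$, a construction problem of Choie--Zagier~\cite{CZ}.

\begin{theorem}[Matsusaka]\label{thm:A}
	Exactly one function $\Flk$ is holomorphic on $\bbH$ and at $i\infty$ and satisfies
	\begin{align}\label{eq:trans}
		\Flk(z+1)=\Flk(z),\qquad z^{-2}\Flk(-1/z)-\Flk(z)=\rho_\gamma(z)+\frac{2\Psi(\gamma)}z.
	\end{align}
	It is given by $\Flk(z)=\ell_\gamma+\sum_{m\ge1}b_\gamma(m)q^m$, with
	\[
		b_\gamma(m)=\int_{\overline S_\gamma}j_m(z)\,\dd s-\frac{\pi i}3\int_{\overline S_\gamma}\bigl(j_m(z)+24\sigma_1(m)\bigr)E_2^*(z)\,\dd z.
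	\]
\end{theorem}

The second theorem takes place in $\Gamma\backslash\SL_2(\R)$, viewed as a trefoil complement in $S^3$. The \emph{modular knot} $C_\gamma$ is the closed orbit of the geodesic flow determined by the oriented axis $S_\gamma$. We write $\Lk$ for the linking number in $S^3$, with the sign convention of~\cite{DIT2017,Matsusaka}; the identification and the orientation are made explicit in Section~\ref{sec3-2}.

\begin{theorem}[Matsusaka]\label{thm:B}
	If $\sigma\in\Gamma$ is primitive and hyperbolic, $\tr(\sigma)>2$, and $\sigma\not\sim\gamma$, then
	\[
		\Lk(C_\gamma,C_\sigma)=\frac1{2\pi}\Im\lim_{N\to\infty}\int_{\sigma^Nz_0}^{\sigma^{N+1}z_0}\Flk(z)\,\dd z
		\qquad\text{for all }z_0\in\bbH.
	\]
\end{theorem}

In~\cite{Matsusaka}, the right-hand side is evaluated in terms of cyclic words in two letters, with the help of Rademacher's word formula for $\Psi$, and the result is matched with Simon's formula. The latter counts crossings in a Lorenz diagram, so it depends in turn on Ghys's theorem that modular links are isotopic to Lorenz links. Our proof evaluates neither side. Each side is the value at $(\sigma,w_\sigma^+)$ of a cocycle for the action of $\Gamma$ on real numbers, and such a cocycle is determined by the jumps of one step function. On the analytic side, the jumps come from the poles of $\rho_\gamma$. On the topological side, they come from the points where $C_\gamma$ pierces one explicit rectangle. Both are indexed by $X_\gamma$.

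Theorem~\ref{thm:A} is proved in~\cite{Matsusaka} from Knopp's general existence theorem~\cite{Knopp}, by forming a locally holomorphic modular form that is discontinuous along all conjugate axes and then unfolding a boundary integral. It is remarked there that the contour deformation of~\cite{DIT2010} can be adapted instead. Here existence is proved directly, and the coefficients follow from one observation: after adding a finite sum $\Omega$, the modular integral becomes invariant under $z\mapsto-1/z$.

Several ingredients are borrowed. The differential $\omega_\xi(z)\,\dd z$, its restriction to the axis, and the boundary values used in Section~\ref{sec3-1} come from~\cite{Matsusaka}, which builds on~\cite{DIT2017}; we prove what we need about them. The Poincar\'e series in Section~\ref{sec2-3} is the device of Eichler~\cite{Eichler} and Knopp~\cite{Knopp}, in a case where convergence is easy. Moving a cycle integral to an arc of the unit circle follows Bengoechea--Imamo\={g}lu~\cite{BI}. Encoding invariants of closed orbits by cocycles on the boundary is familiar in dynamics~\cite{Ledrappier}, and~\cite{DIT2017} treats the symmetrized linking numbers by a geometric argument going back to Birkhoff. The step that appears to be new is the construction of the linking cocycle in Section~\ref{sec3-2} and its identification by Lemma~\ref{lem:unique}.

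Section~\ref{sec2} contains the proof of Theorem~\ref{thm:A}, and Section~\ref{sec3} that of Theorem~\ref{thm:B}. The latter uses only~\eqref{eq:trans} and the fact that the constant term of $\Flk$ is real.

\section{The modular integral and its Fourier coefficients}\label{sec2}

We compute in $G\coloneqq\Gamma/\{\pm I\}$. This group is the free product of the cyclic groups of orders $2$ and $3$ generated by $S\coloneqq\smat{0&-1\\1&0}$ and $U\coloneqq\smat{1&-1\\1&0}$, and $T\coloneqq\smat{1&1\\0&1}$ equals $US$ in $G$. If $h$ is primitive and hyperbolic, then $h$ generates the stabilizer of $w_h^+$ in $G$. In particular, such an $h$ of positive trace is determined by $w_h^+$. For $g=\smat{a&b\\c&d}$ we put $(f|_kg)(z)\coloneqq(cz+d)^{-k}f(gz)$, and we abbreviate $|_2$ to $|$.

\subsection{The cocycle $r(g)$}\label{sec2-1}

We begin with the classical description of $X_\gamma$ by the Farey tessellation (compare~\cite{Series,CZ}).

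\begin{lemma}\label{lem:Farey}
	There are $g_0,\dots,g_n\in G$ and signs $e_k=\pm1$ such that $g_{k+1}=g_kU^{e_k}S$, $g_n=\gamma g_0$, and the points $g_k^{-1}w_\gamma^+$ with $0\le k<n$ list $X_\gamma$ without repetition.
\end{lemma}

\begin{proof}
	Let $A$ be the positive imaginary axis, directed upward. Every directed edge of the Farey tessellation is $gA$ for a unique $g\in G$. The axis $S_\gamma$ crosses $gA$ from left to right exactly when $g^{-1}w_\gamma^-<0<g^{-1}w_\gamma^+$. List these $g$ as $(g_k)_{k\in\Z}$ in the order of crossing, so that $X_\gamma=\{g_k^{-1}w_\gamma^+:k\in\Z\}$. Since $\gamma$ translates $S_\gamma$ forward, there is $n\ge1$ with $\gamma g_k=g_{k+n}$ for all $k$. Since $\gamma$ generates the stabilizer of $w_\gamma^+$, two indices give the same point exactly when they are congruent modulo $n$. Finally, $g_k^{-1}S_\gamma$ enters the ideal triangle $(0,1,\infty)$ through $A$. This triangle is rotated by $U$, and $S$ reverses $A$, so the next edge crossed from left to right is $U^{\pm1}SA$.
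\end{proof}

For irrational $\xi\in\R$, put
\[
	\omega_\xi(z)\coloneqq\frac2{z-\xi}+\frac{\pi i}3E_2(z).
\]
Then $6\omega_\xi$ is the logarithmic derivative of $(z-\xi)^{12}\Delta(z)$, where $\Delta$ is the discriminant form of weight $12$. The substitution $(z,\xi)\mapsto(gz,g\xi)$ multiplies this product by the constant $(c\xi+d)^{-12}$. Hence
\begin{align}\label{eq:omega}
	\omega_\xi|g=\omega_{g^{-1}\xi}\qquad(g\in G).
\end{align}
Write $\omega\coloneqq\omega_{w_\gamma^+}$ and
\[
	\Omega\coloneqq\sum_{w\in X_\gamma}\omega_w=\sum_{k=0}^{n-1}\omega|g_k=\sum_{k=0}^{n-1}\omega|g_{k+1}.
\]
The terms $E_2$ cancel in $\Omega-\Omega|S$, so~\eqref{eq:rho} and Lemma~\ref{lem:Farey} give
\begin{align}\label{eq:rho-Omega}
	\rho_\gamma=\Omega|(1-S)=\sum_{k=0}^{n-1}(\omega|g_k)|(1-U^{e_k}).
\end{align}
The first expression is annihilated by $1+S$, and the second by $1+U+U^2$. By the presentation of $G$, there is therefore a map $r$ from $G$ to the holomorphic functions on $\bbH$ such that
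\[
	r(gg')=r(g)|g'+r(g'),\qquad r(S)=r(U)=\rho_\gamma.
\]
It satisfies $r(T)=r(US)=\rho_\gamma|(S+1)=0$.

\subsection{Cycle integrals on a single arc}\label{sec2-2}

Let $\zeta\coloneqq e^{\pi i/3}$, so that $U\zeta=\zeta$ and $S\zeta=\zeta-1$.

\begin{lemma}\label{lem:arc}
	For every $G$-invariant holomorphic function $f$ on $\bbH$,
	\[
		-\int_{\zeta-1}^{\zeta}f\,\Omega\,\dd z=\int_{\overline S_\gamma}f\,\dd s-\frac{\pi i}3\int_{\overline S_\gamma}fE_2^*\,\dd z.
	\]
\end{lemma}

\begin{proof}
	The points $z_k\coloneqq g_kS\zeta$ satisfy $z_{k+1}=g_k\zeta$ and $z_n=\gamma z_0$. Thus
	\[
		\int_{S\zeta}^{\zeta}f\,\Omega\,\dd z=\sum_{k=0}^{n-1}\int_{z_k}^{z_{k+1}}f\omega\,\dd z=\int_{z_0}^{\gamma z_0}f\omega\,\dd z=\int_{\overline S_\gamma}f\omega\,\dd z,
	\]
	where $z_0$ could be moved to the axis because $f\omega\,\dd z$ is holomorphic and $\gamma$-invariant. On the semicircle $S_\gamma$ we have
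	\[
		\frac{\dd z}{z-w_\gamma^-}-\frac{\dd z}{z-w_\gamma^+}=\dd s,\qquad
		\frac{\dd z}{z-w_\gamma^-}+\frac{\dd z}{z-w_\gamma^+}=-\frac{i\,\dd z}y.
	\]
	Subtracting these identities gives $-\omega\,\dd z=\dd s-\frac{\pi i}3E_2^*\,\dd z$.
\end{proof}

\subsection{The modular integral $F$}\label{sec2-3}

Let $E_4$ and $E_6$ be the Eisenstein series with constant term $1$. Recall that the zeros of $E_4$ are simple and form the orbit $G\zeta$, and that $E_6(\zeta)\ne0$.

\begin{proposition}\label{prop:exist}
	There is a function $F$, holomorphic on $\bbH$ and at $i\infty$, with $F|g-F=r(g)$ for all $g\in G$.
\end{proposition}

\begin{proof}
	We first show that $|r(g)(z)|\le4n|c|/y$ for $g=\smat{a&b\\c&d}$, by induction on $|c|$. If $c=0$, then $r(g)=0$. Otherwise, division of $a$ by $c$ gives $g=T^lSg'$, where the lower left entry of $g'$ has absolute value less than $|c|$. Then $r(g)=\rho_\gamma|g'+r(g')$. By~\eqref{eq:omega} and~\eqref{eq:rho-Omega}, $\rho_\gamma|g'$ is a sum of $2n$ terms $\pm2/(z-\xi)$ with $\xi$ real, so it is bounded by $4n/y$. This completes the induction.

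	Since $|c|y\le|cz+d|$, the terms of
	\[
		P(z)\coloneqq\sum_{g\in\langle T\rangle\backslash G}\frac{r(g)(z)}{(cz+d)^4}
	\]
	are bounded by $4ny^{-2}|cz+d|^{-3}$. So $P$ converges absolutely and locally uniformly, and it is bounded for $|x|\le1\le y$. The cocycle identity gives $P|_6g=P-r(g)E_4$. Consequently, for any constant $\kappa$, the meromorphic function
	\[
		F\coloneqq\frac{\kappa E_6-P}{E_4}
	\]
	satisfies $F|g-F=r(g)$; in particular it is $1$-periodic, and it is bounded as $y\to\infty$. Take $\kappa=P(\zeta)/E_6(\zeta)$. Then $F$ has no pole at $\zeta$, and by its transformation law it has none on $G\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
	Write $F=\sum_{m\ge0}a(m)q^m$. By~\eqref{eq:rho-Omega}, we have $(F+\Omega)|S=F+\Omega$. Since $S$ interchanges $\zeta-1$ and $\zeta$, the integral of $j_m(F+\Omega)\,\dd z$ between these points equals its own negative, and so vanishes. As $a(m)$ is the constant term of $j_mF$, Lemma~\ref{lem:arc} gives
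	\[
		a(m)=\int_{\zeta-1}^{\zeta}j_mF\,\dd z=-\int_{\zeta-1}^{\zeta}j_m\Omega\,\dd z
		=\int_{\overline S_\gamma}j_m\,\dd s-\frac{\pi i}3\int_{\overline S_\gamma}j_mE_2^*\,\dd z.
	\]
	Now put $\Flk\coloneqq F+\frac{\pi i}3\Psi(\gamma)E_2$. It satisfies~\eqref{eq:trans} because $E_2|S-E_2=6/(\pi iz)$, and it has the stated coefficients by~\eqref{eq:Psi}. It is unique because $\Gamma$ has no nonzero holomorphic modular form of weight $2$.
\end{proof}

\section{Linking numbers as values of a cocycle}\label{sec3}

The group $G$ acts on the set $\Xi\coloneqq\R\setminus(\Q\cup Gw_\gamma^+)$. Let $\sigma$ be as in Theorem~\ref{thm:B}. Then $w_\sigma^+\in\Xi$, since $w_\sigma^+=gw_\gamma^+$ would force $\sigma=g\gamma g^{-1}$.

\begin{definition}
	A \emph{$\gamma$-cocycle} is a function $\lambda\colon G\times\Xi\to\R$ such that, for $g,g'\in G$ and $\xi,\xi_1,\xi_2\in\Xi$,
	\begin{enumerate}
		\item[(a)] $\lambda(gg',\xi)=\lambda(g,g'\xi)+\lambda(g',\xi)$;
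		\item[(b)] $\lambda(T,\xi)=0$;
		\item[(c)] $\lambda(S,\xi_2)-\lambda(S,\xi_1)=-\#\bigl(X_\gamma\cap(\xi_1,\xi_2)\bigr)$ whenever $0<\xi_1<\xi_2$.
	\end{enumerate}
\end{definition}

We construct one $\gamma$-cocycle from $\Flk$ and another from $C_\gamma$, and then check that there can be only one.

\subsection{The analytic cocycle}\label{sec3-1}

We take boundary values of the periods of $\Flk$.

\begin{proposition}\label{prop:analytic}
	For $g\in G$ and $\xi\in\Xi$, the limit in
	\[
		\mu(g,\xi)\coloneqq\frac1{2\pi}\Im\lim_{\bbH\ni z\to\xi}\int_z^{gz}\Flk(\tau)\,\dd\tau
	\]
	exists, and $\mu$ is a $\gamma$-cocycle.
\end{proposition}

\begin{proof}
	The derivative of the integral with respect to $z$ is $\Flk|g-\Flk$. Since $S$ and $T$ generate $G$, this is a finite sum of functions $\psi|g'$, where $\psi(z)\coloneqq\rho_\gamma(z)+2\Psi(\gamma)/z$. It is therefore a rational function with no pole in $\Xi$, and the limit exists. Splitting the path at $g'z$ gives (a), and (b) holds because $\int_z^{z+1}\Flk\,\dd\tau=\ell_\gamma$ is real. The difference in (c) is $\frac1{2\pi}\Im\int_{\xi_1}^{\xi_2}\psi\,\dd z$, along a path through $\bbH$. The function $\psi$ is real on $\R$, and its positive poles are the points of $X_\gamma$, each simple with residue $2$. Following the real axis and passing above these poles, we pick up the imaginary part $-2\pi$ at each of them.
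\end{proof}

\subsection{The linking cocycle}\label{sec3-2}

We recall the standard identification with the trefoil complement; see~\cite[\S10]{Milnor} and~\cite{Ghys}. Regard $S^3$ as the set of classes $[u,v]$ of points of $\bbC^2\setminus\{0\}$ under $(u,v)\sim(t^4u,t^6v)$, $t>0$. Then
\[
	M=\smat{a&b\\c&d}\longmapsto\bigl[(ci+d)^{-4}E_4(Mi),\ (ci+d)^{-6}E_6(Mi)\bigr]
\]
is a diffeomorphism from $\Gamma\backslash\SL_2(\R)$ onto the complement of the trefoil $u^3=v^2$. We use the coordinates $(z,\xi)=(Mi,M\infty)$, in which the geodesic flow keeps $\xi$ fixed and moves $z$ toward $\xi$. For $\xi\ne\infty$ we have $(ci+d)^{-1}=-c(z-\xi)$, so the map becomes the local diffeomorphism
\[
	\Pi\colon\bbH\times\R\to S^3,\qquad\Pi(z,\xi)=\bigl[(z-\xi)^4E_4(z),\ (z-\xi)^6E_6(z)\bigr].
\]
Two pairs have the same image exactly when they are related by $(z,\xi)\mapsto(gz,g\xi)$ with $g\in G$. The knot $C_\gamma$ is the image of $S_\gamma\times\{w_\gamma^+\}$, whence
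\begin{align}\label{eq:preimage}
	\Pi^{-1}(C_\gamma)=\bigcup_{h\sim\gamma}S_h\times\{w_h^+\}.
\end{align}
Rescaling with $t=1/y$ shows that
\begin{align}\label{eq:cusp}
	\Pi(x+iy,\xi)\to p\coloneqq[1,-1]\quad\text{as }y\to\infty,\text{ uniformly for bounded $x$ and $\xi$}.
\end{align}
The point $p$ lies on the trefoil, and hence not on $C_\gamma$.

We orient $S^3$ by $\dd x\wedge\dd y\wedge\dd\xi$; Example~\ref{ex} confirms that this is the sign convention of~\cite{Matsusaka}. For a $1$-cycle $K$ in $S^3\setminus C_\gamma$, the number $\Lk(C_\gamma,K)$ is the intersection number of $C_\gamma$ with any $2$-chain bounded by $K$.

\begin{proposition}\label{prop:linking}
	There is a $\gamma$-cocycle $\lambda$ with $\lambda(\sigma,w_\sigma^+)=\Lk(C_\gamma,C_\sigma)$.
\end{proposition}

\begin{proof}
	Represent the class $\Lk(C_\gamma,\cdot)\in H^1(S^3\setminus C_\gamma;\Z)$ by a continuous map $\theta\colon S^3\setminus C_\gamma\to\R/\Z$ with $\theta(p)=0$. Thus the degree of $\theta$ along a loop $K$ is $\Lk(C_\gamma,K)$. Let $\xi\in\Xi$. By~\eqref{eq:preimage}, the map $z\mapsto\theta(\Pi(z,\xi))$ is defined on all of $\bbH$, so it lifts to a continuous function $\theta_\xi\colon\bbH\to\R$. By~\eqref{eq:cusp}, we can choose the lift so that $\theta_\xi(x+iy)\to0$ as $y\to\infty$ with $x$ bounded. Set
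	\[
		\lambda(g,\xi)\coloneqq\theta_{g\xi}(gz)-\theta_\xi(z).
	\]
	The right-hand side is an integer depending continuously on $z$, so it is independent of $z$. Property (a) is then immediate, and (b) follows on taking $z=iy$ with $y\to\infty$. For $z\in S_\sigma$, the value $\lambda(\sigma,w_\sigma^+)$ is the increment of $\theta_{w_\sigma^+}$ along the axis from $z$ to $\sigma z$. This is the degree of $\theta$ along $C_\sigma$, namely $\Lk(C_\gamma,C_\sigma)$.

	It remains to prove (c). For $\xi>0$, put $K_\xi(y)\coloneqq\Pi(iy,\xi)=\Pi(i/y,-1/\xi)$. By~\eqref{eq:cusp}, setting $K_\xi(0)=K_\xi(\infty)=p$ makes $K_\xi(y)$ continuous in $(\xi,y)\in(0,\infty)\times[0,\infty]$. In particular, each $K_\xi$ is a loop. If $\xi\in\Xi$, then
	\[
		\theta_\xi(iy)=\theta_{-1/\xi}(i/y)-\lambda(S,\xi)
	\]
	runs from $-\lambda(S,\xi)$ to $0$ as $y$ runs from $0$ to $\infty$. Therefore $\lambda(S,\xi)=\Lk(C_\gamma,K_\xi)$.

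	The map $(\xi,y)\mapsto K_\xi(y)$ on the rectangle $[\xi_1,\xi_2]\times[0,\infty]$, oriented by $\dd\xi\wedge\dd y$, is a $2$-chain with boundary $K_{\xi_2}-K_{\xi_1}$. By~\eqref{eq:preimage}, it meets $C_\gamma$ once for each $h\sim\gamma$ such that $\xi_1<w_h^+<\xi_2$ and $S_h$ crosses the imaginary axis, that is, once for each point of $X_\gamma\cap(\xi_1,\xi_2)$. At every such crossing the tangent vector of $S_h$ has positive $x$-component. The intersection is thus transverse, and its sign is that of the frame $(\partial_x,\partial_\xi,\partial_y)$, which is $-1$. This proves (c).
\end{proof}

\subsection{Comparison of the two cocycles}\label{sec3-3}

The relations $S^2=U^3=1$ leave no room for a constant of integration.

\begin{lemma}\label{lem:unique}
	Any two $\gamma$-cocycles are equal.
\end{lemma}

\begin{proof}
	Their difference $\delta$ satisfies (a) and (b), and by (c) the function $\delta(S,\xi)$ takes a constant value $\delta_0$ for $\xi>0$. From $S^2=1$ we get $\delta(S,\xi)=\delta_0\sgn(\xi)$, and from $U=TS$ we get $\delta(U,\xi)=\delta_0\sgn(\xi)$. For negative $\xi\in\Xi$, both $U\xi=1-1/\xi$ and $U^2\xi=1/(1-\xi)$ are positive, so
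	\[
		0=\delta(U^3,\xi)=\delta(U,U^2\xi)+\delta(U,U\xi)+\delta(U,\xi)=\delta_0.
	\]
	Thus $\delta$ vanishes on the generators $S$ and $U$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
	Since $\sigma^Nz_0\to w_\sigma^+$, Proposition~\ref{prop:analytic} shows that the limit exists and that the right-hand side of the formula is $\mu(\sigma,w_\sigma^+)$. By Proposition~\ref{prop:linking}, the left-hand side is $\lambda(\sigma,w_\sigma^+)$. These agree by Lemma~\ref{lem:unique}.
\end{proof}

\begin{example}\label{ex}
	The matrix $L\coloneqq\smat{1&0\\1&1}$ satisfies $SL=T^{-1}S$. For positive $\xi\in\Xi$, properties (a)--(c) therefore give
	\[
		\lambda(L,\xi)=\lambda(S,\xi)-\lambda(S,L\xi)=-\#\bigl(X_\gamma\cap(L\xi,\xi)\bigr).
	\]
	Together with (a) and (b), this computes $\Lk(C_\gamma,C_\sigma)$ by a finite count whenever $\sigma$ is written as a word in $L$ and $T$. Take the pair $\gamma=L^2T$ and $\sigma=L^3T$ considered in~\cite[Section~3.3]{Matsusaka}. Here
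	\[
		X_\gamma=\left\{\frac{\sqrt3-1}2,\ \frac1{\sqrt3},\ \frac{\sqrt3+1}2\right\},\qquad w\coloneqq w_\sigma^+=\frac{\sqrt{21}-3}6=0.263\ldots.
	\]
	Since $L^3(w+1)=w$, we obtain
	\[
		\Lk(C_\gamma,C_\sigma)=\lambda(L^3,w+1)=-\#\bigl(X_\gamma\cap(w,w+1)\bigr)=-2.
	\]
	This is the value found there. The opposite orientation of $S^3$ would give $+2$, so the two sign conventions agree.
\end{example}

\subsection*{Use of AI}

This note, including its proofs, was written by the AI system Claude.

\end{document}
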